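\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\beeta}{\boldsymbol\eta}
\newcommand{\ev}{\operatorname{ev}}

\title{Airy limit for the Jack--Plancherel process\\ through a nearest-neighbor walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the multi-time soft-edge moments of the Jack--Plancherel process converge, for all $\beta>0$, to a series over Brownian bridges with paired jumps. A translation of the variables turns the moment formula into a perturbation of a lazy simple random walk, and one norm inequality makes the perturbation series summable. Dyson Brownian motion has a moment formula of the same shape. This identifies the limit with the Laplace statistics of the Airy$_\beta$ line ensemble for all $\beta>0$. The earlier identification required equal times and $\beta\ge1$.
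\end{abstract}

\section{Introduction}

\subsection{Overview}

The largest eigenvalues of a random matrix can be read from the traces of its high powers. Soshnikov~\cite{Sos} used this principle for Wigner matrices and Okounkov~\cite{Oko} for random partitions. Gorin and Shkolnikov~\cite{GS} extended it to all $\beta>0$, where the limit is the Airy$_\beta$ point process of~\cite{RRV}. In time-dependent models at general $\beta$, operators on symmetric functions take the place of matrices. Gorin, Xu and Zhang~\cite{GXZ} constructed the Airy$_\beta$ line ensemble from high powers of Dunkl operators; see also~\cite{KX}, and~\cite{HZ} for another construction.

Xu~\cite{Xu} recently found the multi-time edge moments of the Jack--Plancherel process, and with them a nonnegative formula for the Laplace statistics of the Airy$_\beta$ point process. The proof expands Nazarov--Sklyanin operators into decorated paths with unbounded steps. Its longest part is a summability estimate, which cuts and reassembles these paths and counts pairings in three regimes. It also needs limit theorems for triangular arrays of conditioned walks~\cite{Xu2}. The identification of the limit uses rigidity, level repulsion and edge universality for discrete $\beta$-ensembles~\cite{GH}, the last of which requires $\beta\ge1$. Huang, Xu and Xu~\cite{HXX} have since proved dynamical edge universality for many models by loop equations, but they note that the Plancherel transitions lie outside their class of discrete chains.

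This paper proves both main theorems of~\cite{Xu} without these tools. The argument rests on three observations.
\begin{enumerate}
\item In $N$ variables, the Nazarov--Sklyanin matrix $L$ is built from a Dunkl operator and transpositions, which commute with translations. Moving the evaluation point from $(1,\dots,1)$ to the origin replaces the walk with unbounded steps by a lazy simple random walk, whose kernels are explicit.
\item The matrix $L$ conserves total degree, and its norm is at most a constant times that degree. This bounds the sum over all jump sizes and pairings at once.
\item The moments of Dyson Brownian motion are given by the same expression with other coefficients. One limit theorem therefore computes the Jack moments and identifies their limit.
\end{enumerate}

\subsection{The Brownian functional and the main results}

Throughout, $\theta>0$ is fixed, $\beta=2\theta$, and $b=\theta^{-1}-1$. For $t,H,H'>0$ put
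\begin{gather*}
\mathbf G(t;H,H')=\frac{e^{-(H-H')^2/2t}-e^{-(H+H')^2/2t}}{\sqrt{2\pi t}},\\
\mathbf G(t;0,H)=\mathbf G(t;H,0)=\frac{2He^{-H^2/2t}}{\sqrt{2\pi t^3}},\qquad
\mathbf G(t;0,0)=\frac2{\sqrt{2\pi t^3}}.
\end{gather*}
These are the kernels $\mathbf F,\mathbf F_0,\mathbf F_{0,0}$ of~\cite{Xu}. The last two come from the first by differentiating at height zero.

Fix $\bk\in\R_{>0}^m$, reals $\eta_1\ge\dots\ge\eta_m$, and $\gamma>0$. Place intervals of lengths $k_1,\dots,k_m$ end to end and call them \emph{blocks}. The height at both ends of each block is $0$. A \emph{jump pair} consists of two times $t^-<t^+$ and three positive numbers $h,H^-,H^+$. It prescribes a jump from $H^-+h$ down to $H^-$ at time $t^-$, and a jump from $H^+$ up to $H^++h$ at time $t^+$. Let $\ell^\pm$ be the index of the block containing $t^\pm$.

Any $r$ jump pairs with distinct times cut the blocks into $2r+m$ \emph{segments}. A segment of duration $t$ with end heights $H,H'$ has weight
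\begin{equation}\label{eq:segment}
\mathbf G(t;H,H')\,\E\exp\Big(b\gamma\int_0^tB(u)\,\dd u\Big),
\end{equation}
where $B$ is the nonnegative Brownian bridge (three-dimensional Bessel bridge) from $H$ to $H'$. Let $\mathbf W$ be the product of the segment weights, and define
\begin{equation}\label{eq:M}
\mathbf M_\gamma[\bk;\beeta]=\sum_{r\ge0}\frac{((1+b)\gamma^2)^r}{r!}\int\mathbf W\prod_{j=1}^r h_j\,e^{(\eta_{\ell_j^+}-\eta_{\ell_j^-})h_j}\,\dd t_j^-\,\dd t_j^+\,\dd h_j\,\dd H_j^-\,\dd H_j^+ .
\end{equation}
All terms are nonnegative. With the constants
\[
\mu_+=2+2\sqrt2,\qquad \sigma^2=2+\sqrt2,\qquad P_{-1}=2^{-1/2},\qquad \tilde c=\frac{\sigma}{2\mu_+},
\]
set
\[
\mathbf L_b[\bk;\btau]=(2P_{-1}\sigma)^{-m}\,\mathbf M_{\sigma/\mu_+}[\bk;\tilde c\btau].
\]
Splitting the integrals according to the blocks of the jump times gives the series of \cite[Section~1.2]{Xu} term by term.

Let $\lambda^{(N)}(s)$ be the Jack--Plancherel process, recalled in Section~\ref{sec:jack}. For a partition $\lambda$ with at most $N$ rows, put $y_i=(\lambda_i-\theta(i-1))/(\theta N)$. Its Perelomov--Popov measure is the probability measure
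\[
\mu_{\mathrm{PP}}[\lambda]=\frac1N\sum_{i=1}^N\prod_{j\ne i}\frac{y_i-y_j+N^{-1}}{y_i-y_j}\,\delta_{y_i}.
\]
For $q=1,\dots,m$ we use the scaling
\[
s_{q,N}=2N+\tau_qN^{2/3},\qquad \mu_{q,N}=\frac{s_{q,N}}N+2\sqrt{\frac{s_{q,N}}N},\qquad K_q=\lfloor k_qN^{2/3}\rfloor .
\]
Our first goal is \cite[Theorem~1.1]{Xu}.

\begin{theorem}[Multi-time moment convergence]\label{thm:jack}
Let $\theta>0$ and $\bk\in\R_{>0}^m$. For all $\tau_1\ge\dots\ge\tau_m$ the series $\mathbf L_b[\bk;\btau]$ is absolutely convergent. Locally uniformly in such $\btau$,
\[
\lim_{N\to\infty}\E\prod_{q=1}^mN\int\Big(\frac y{\mu_{q,N}}\Big)^{K_q}\dd\mu_{\mathrm{PP}}[\lambda^{(N)}(s_{q,N})](y)=(1+\mu_+)^m\,\mathbf L_b[\bk;\btau].
\]
\end{theorem}

Let $\mathcal A_1(t)\ge\mathcal A_2(t)\ge\cdots$ be the Airy$_\beta$ line ensemble, normalized as in \eqref{eq:edge} below. At a fixed time it is the Airy$_\beta$ point process. Put
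\[
\mathcal Z_\beta(s;t)=\sum_{i\ge1}e^{s\mathcal A_i(t)},\qquad \mathfrak c_2=2^{-1/6}(1+\sqrt2)^{-2/3},\qquad C_2=2+\sqrt2 .
\]

\begin{theorem}[Airy$_\beta$ Laplace transform]\label{thm:airy}
For all $\beta>0$, $\bk\in\R_{>0}^m$ and $\tau_1\ge\dots\ge\tau_m$,
\[
\E\prod_{q=1}^m\mathcal Z_\beta\Big(\frac{k_q}{\mu_+\mathfrak c_2};\frac{\tau_q}{\mu_+\mathfrak c_2}\Big)=C_2^m\,\mathbf L_b[\bk;\btau].
\]
\end{theorem}

The case $\btau=0$, $\beta\ge1$ is \cite[Theorem~1.2]{Xu}. The general case was predicted there, up to the normalization of time.

\subsection{Inputs and related methods}

Theorem~\ref{thm:jack} uses one substantial result from the literature, the Nazarov--Sklyanin eigenvalue formula, which is also the starting point of~\cite{Xu}. Theorem~\ref{thm:airy} uses the edge limit of the Gaussian $\beta$-ensemble~\cite{RRV} at equal times, and that of Dyson Brownian motion~\cite{GXZ} at distinct times.

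The functional, and its reading in terms of paths with paired jumps and marked heights, are due to Xu. The expansion of $L$ into paths with pairings goes back to Moll~\cite{Moll}, and its action on the spaces of fixed total degree was studied by Mickler and Moll~\cite{MM}. Lemma~\ref{lem:dunkl} rewrites the Dunkl operator at infinity of Sergeev and Veselov~\cite{SV}. The decreasing weights in Proposition~\ref{prop:bound} are the classical device of Ovsyannikov~\cite{Ovs}. We do not revisit the extension to other specializations sketched in \cite[Section~4]{Xu}, or the applications to maps and intersection numbers.

Section~\ref{sec:prelim} derives the moment formula and the walk estimates. Section~\ref{sec:asymptotics} proves a general limit theorem and deduces Theorem~\ref{thm:jack}. Section~\ref{sec:airy} applies the same limit theorem to Dyson Brownian motion and proves Theorem~\ref{thm:airy}.

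\section{Preliminaries}\label{sec:prelim}

\subsection{Nazarov--Sklyanin and Dunkl operators}

Let $\Lambda=\R[p_1,p_2,\dots]$ with $\deg p_d=d$. Put $p_0=0$ and $p_{-d}=\frac d\theta\frac{\partial}{\partial p_d}$ for $d\ge1$. We view $f=\sum_jx^jf_j\in\Lambda[x]$ as the column vector $(f_j)_{j\ge0}$, and $\Lambda$ as a subspace of $\Lambda[x]$. The Nazarov--Sklyanin matrix is
\[
L_{ij}=bj\,\mathbf 1_{\{i=j\}}+p_{j-i},\qquad i,j\ge0 .
\]
We need four more operators on $\Lambda[x]$:
\[
Sf=xf,\qquad \pi f=f_0,\qquad Uf=(f-f_0)/x,\qquad E(x^jg)=(j+\deg g)\,x^jg,
\]
where $g\in\Lambda$ is homogeneous. Both $L$ and $\pi$ commute with the total degree $E$. Moreover $SU+\pi=1$, and for $z>0$,
\begin{equation}\label{eq:tilt}
z^ESz^{-E}=zS,\qquad z^EUz^{-E}=z^{-1}U,\qquad z^Ep_dz^{-E}=z^dp_d\quad(d\in\mathbb Z).
\end{equation}
For an operator $X$, let $\langle X\rangle$ be the constant term of $X1$. Products indexed by $q$ are written from left to right.

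Let $J_\lambda\in\Lambda$ be the Jack symmetric function with parameter $\theta$, which is $1/\alpha$ in \cite[Section~VI.10]{Mac}. Let $\Phi_K(\lambda)=\int y^K\,\dd\mu_{\mathrm{PP}}[\lambda](y)$. The theorem of Nazarov and Sklyanin~\cite{NS}, in the form of \cite[Theorem~3.7]{Huang}, states that for $K\ge1$ and $\lambda$ with at most $N$ rows,
\begin{equation}\label{eq:NS}
\pi(N+L)(L/N)^KJ_\lambda=N\Phi_K(\lambda)\,J_\lambda .
\end{equation}

On polynomials in $x_1,\dots,x_N$, let $\mathsf s_{ik}$ exchange $x_i$ and $x_k$, and put
\[
D_i=\theta^{-1}\partial_i+\sum_{k\ne i}\frac{1-\mathsf s_{ik}}{x_i-x_k},\qquad \Sigma=1+\sum_{k\ge2}\mathsf s_{1k}.
\]
Let $\ev$ be the homomorphism on $\Lambda[x]$ with $x\mapsto x_1$ and $p_d\mapsto\sum_ix_i^d$. We say that $X$ \emph{represents} $X'$ if $\ev\circ X=X'\circ\ev$.

\begin{lemma}\label{lem:dunkl}
The operators $U(N+L)$, $\pi(N+L)$ and $N+L$ represent $D_1$, $\Sigma$ and $x_1D_1+\Sigma$, respectively.
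\end{lemma}

\begin{proof}
For $g\in\Lambda$, the definition of $L$ gives
\begin{equation}\label{eq:Lact}
(N+L)(x^jg)=(N+bj)x^jg+\sum_{d=1}^jx^{j-d}p_dg+\sum_{d\ge1}x^{j+d}p_{-d}g .
\end{equation}
Its constant coefficient in $x$ is $p_jg$ for $j\ge1$ and $Ng$ for $j=0$. This proves the second claim. Next, omitting $\ev$,
\begin{align*}
\theta^{-1}\partial_1(x_1^jg)&=\theta^{-1}jx_1^{j-1}g+\sum_{d\ge1}x_1^{j+d-1}p_{-d}g,\\
\sum_{k\ge2}\frac{x_1^j-x_k^j}{x_1-x_k}\,g&=(N-j)x_1^{j-1}g+\sum_{d=1}^{j-1}x_1^{j-1-d}p_dg\qquad(j\ge1),
\end{align*}
and the second left side vanishes for $j=0$. The sum of the two lines is $U$ applied to \eqref{eq:Lact}, which proves the first claim. The third follows from $SU+\pi=1$.
\end{proof}

\subsection{The Jack--Plancherel process and its moment formula}\label{sec:jack}

Put $\widetilde J_\lambda=J_\lambda(x_1,\dots,x_N)/J_\lambda(1^N)$ and $G_s=\exp(\theta s\sum_i(x_i-1))$. The Jack--Plancherel process is the Markov process on partitions with at most $N$ rows that starts at $\varnothing$ and has the transition probabilities $\mathsf P_s$ determined by
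\begin{equation}\label{eq:kernel}
G_s\widetilde J_\lambda=\sum_{\lambda'}\mathsf P_s(\lambda,\lambda')\,\widetilde J_{\lambda'} .
\end{equation}
The skew Cauchy identity converts \eqref{eq:kernel} into the usual expression through skew Jack functions; see \cite[Proposition~A.5]{Huang}. Comparing degrees shows that $|\lambda^{(N)}(s)|$ is nondecreasing. Taking $x_1=\dots=x_N$ shows that it has a Poisson law.

All our moments will be written through the following operators on $\Lambda$. Given an integer $K\ge1$ and parameters $z>0$, $v\in(0,1)$, $\kappa',\kappa''\ge0$, define
\begin{equation}\label{eq:B}
\begin{gathered}
P=1-v+\tfrac v2(S+U),\qquad R=\kappa'+\kappa''U,\\
\mathcal B=z^E\,\pi(N+L)\big(P+N^{-1}RL\big)^Kz^{-E}.
\end{gathered}
\end{equation}
The matrix $P$ is the transition matrix of a lazy simple random walk of variance $v$, killed on leaving $\mathbb Z_{\ge0}$.

\begin{proposition}[Moment formula]\label{prop:moments}
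Let $s_1\ge\dots\ge s_m>0$, $z_q=\sqrt{s_q/N}$ and $\mu_q=z_q^2+2z_q$. Let $\mathcal B_q$ be given by \eqref{eq:B} with $K=K_q$, $z=z_q$, $v=2/(z_q+2)$ and $R=(1+z_qU)/\mu_q$. Then
\[
\E\prod_{q=1}^mN\mu_q^{-K_q}\Phi_{K_q}(\lambda^{(N)}(s_q))=\langle\mathcal B_1\cdots\mathcal B_m\rangle .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:NS} and Lemma~\ref{lem:dunkl}, the operator $\mathcal O_K=\Sigma\,(N^{-1}(x_1D_1+\Sigma)-1)^K$ multiplies $\widetilde J_\lambda$ by $N\Phi_K(\lambda)$. It preserves degrees, so it acts on formal power series. Iterating \eqref{eq:kernel}, we obtain the identity of formal power series
\begin{align*}
F&:=\mathcal O_{K_1}G_{s_1-s_2}\mathcal O_{K_2}G_{s_2-s_3}\cdots\mathcal O_{K_m}G_{s_m}1\\
&\phantom{:}=\sum_\lambda\E\Big[\prod_qN\Phi_{K_q}(\lambda^{(N)}(s_q));\ \lambda^{(N)}(s_1)=\lambda\Big]\widetilde J_\lambda .
\end{align*}
Since $D_1G_s=G_s(D_1+s)$ and $\Sigma G_s=G_s\Sigma$, we also have
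\[
F=G_{s_1}\prod_q\Big[\Sigma\big(z_q^2x_1+N^{-1}(x_1D_1+\Sigma)-1\big)^{K_q}\Big]1 .
\]
Thus $F$ is entire, and its Taylor series may be summed at $1^N$. The bound $|\Phi_K(\lambda)|\le(1+|\lambda|/\theta)^K$ and the Poisson law give integrability, so $F(1^N)=\E\prod_qN\Phi_{K_q}(\lambda^{(N)}(s_q))$.

Now translate every $x_i$ by $1$. This commutes with $D_1$ and $\Sigma$, and it replaces the multiplier $x_1$ by $1+x_1$. Hence $F(1^N)$ is the value at the origin of
\[
\prod_q\Big[\Sigma\big(z_q^2(1+x_1)+N^{-1}(D_1+x_1D_1+\Sigma)-1\big)^{K_q}\Big]1 .
\]
By Lemma~\ref{lem:dunkl} and \eqref{eq:tilt}, the operator raised to the power $K_q$ is represented by
\[
z_q^2+z_q^2S+U+N^{-1}(1+U)L=z_q^E\big(z_q^2+z_q(S+U)+N^{-1}(1+z_qU)L\big)z_q^{-E}.
\]
The right side equals $\mu_qz_q^E(P+N^{-1}RL)z_q^{-E}$. Finally, $\Sigma$ is represented by $\pi(N+L)$, and evaluation at the origin takes the constant term.
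\end{proof}

\subsection{Random walk kernels}

Put $Q_0=1$ and $Q_l=P^{l-1}R$ for $l\ge1$. In this subsection $v$ stays in a compact subset of $(0,1)$, and $\kappa',\kappa''$ stay bounded.

\begin{lemma}\label{lem:walk}
There are $C,c>0$ such that, for all $l,i,j\ge0$,
\begin{align}
P^l(i,j),\ Q_l(i,j)&\le C(l+1)^{-1/2}e^{-c(i-j)^2/(l+1)},\label{eq:bulk}\\
P^l(j,0),\ Q_l(0,j)&\le C(l+1)^{-1}e^{-cj^2/(l+1)},\qquad P^l(0,0)\le C(l+1)^{-3/2}.\label{eq:end}
\end{align}
Suppose further that $\Delta\to\infty$, $vl/\Delta^2\to t>0$, $i/\Delta\to H$ and $j/\Delta\to H'$, where an index with limit $0$ is identically $0$. Let $\epsilon\in\{0,1,2\}$ be the number of such indices. Then
\begin{equation}\label{eq:local}
\Delta^{1+\epsilon}P^l(i,j)\to\mathbf G(t;H,H').
\end{equation}
If $H'>0$ and $\kappa'+\kappa''\to\kappa$, then also $\Delta^{1+\epsilon}Q_l(i,j)\to\kappa\,\mathbf G(t;H,H')$.
\end{lemma}

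\begin{proof}
Let $\nu_l$ be the law of $l$ steps of the walk without killing, and put $\varphi(\xi)=1-v+v\cos\xi$. Then $|\varphi(\xi)|\le e^{-c\xi^2}$ on $[-\pi,\pi]$, so $\sup\nu_l\le C(l+1)^{-1/2}$. A walk ending at $d$ moves by at least $|d|/2$ during one of its two halves. Hoeffding's inequality for that half and the supremum bound for the other give
\[
\nu_l(d)\le C(l+1)^{-1/2}e^{-cd^2/(l+1)}.
\]
Since $P^l(i,j)\le\nu_l(i-j)$, this proves \eqref{eq:bulk} for $P^l$.

The vector $(\sin((i+1)\xi))_{i\ge0}$ is an eigenvector of $P$ with eigenvalue $\varphi(\xi)$. Therefore
\begin{equation}\label{eq:sine}
P^l(i,j)=\frac2\pi\int_0^\pi\varphi(\xi)^l\sin((i+1)\xi)\sin((j+1)\xi)\,\dd\xi .
\end{equation}
As $\varphi'=-v\sin\xi$, integration by parts gives
\[
P^l(0,j)=P^l(j,0)=\frac{2(j+1)}{v(l+1)}\,\nu_{l+1}(j+1),
\]
and \eqref{eq:end} follows for $P^l$. For \eqref{eq:local}, substitute $\xi=\zeta/\Delta$ in \eqref{eq:sine}. Then use dominated convergence and
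\[
\frac2\pi\int_0^\infty e^{-t\zeta^2/2}\sin(H\zeta)\sin(H'\zeta)\,\dd\zeta=\mathbf G(t;H,H')\qquad(H,H'>0).
\]
At a zero index the factor $\Delta\sin(\zeta/\Delta)$ tends to $\zeta$, which amounts to differentiating at height zero. The claims for $Q_l$ are trivial when $l=0$. Otherwise they follow from $Q_l(i,j)=\kappa'P^{l-1}(i,j)+\kappa''P^{l-1}(i,j-1)$, where the last term is absent for $j=0$.
\end{proof}

\section{Perturbation expansion and asymptotics}\label{sec:asymptotics}

This section proves the following result, from which both main theorems follow.

\begin{theorem}\label{thm:limit}
For each $N$, let $\mathcal B_1,\dots,\mathcal B_m$ be operators of the form \eqref{eq:B}, with parameters $K_q,z_q,v_q,\kappa_q',\kappa_q''$ depending on $N$. Assume that $z_1\ge\dots\ge z_m$ and that, for all $q,q'$,
\begin{gather*}
K_qN^{-2/3}\to k_q>0,\qquad v_q\to v\in(0,1),\qquad \kappa_q'+\kappa_q''\to\kappa>0,\\
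\sqrt v\,N^{1/3}\log(z_{q'}/z_q)\to\eta_{q'}-\eta_q .
\end{gather*}
Put $\gamma=\kappa\sqrt v$. Then $\mathbf M_\gamma[\bk;\beeta]<\infty$ and
\[
\langle\mathcal B_1\cdots\mathcal B_m\rangle\longrightarrow v^{-3m/2}\,\mathbf M_\gamma[\bk;\beeta].
\]
\end{theorem}

Below, $N$ is large. Constants may depend on $\theta$ and on the sequences of parameters, but not on $N$ or on the order $n$ of the expansion.

\subsection{The expansion in powers of $L$}

Recording the positions of the factors $L$, we get
\[
\pi(N+L)(P+N^{-1}RL)^K=\sum_{n\ge0}N^{1-n}\sum_{0\le u_1<\dots<u_n\le K}\pi\,Q_{u_1}LQ_{u_2-u_1}L\cdots Q_{u_n-u_{n-1}}LP^{K-u_n}.
\]
The term $n=0$ is $N\pi P^K$, and position $u_1=0$ accounts for the $L$ in $\pi(N+L)$. Apply this in each block $q$, with $n_q$ factors at positions $u_{q,1}<\dots<u_{q,n_q}$. Call the resulting word $X_q$, and put $n=\sum_qn_q$. Then
\begin{equation}\label{eq:expansion}
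\langle\mathcal B_1\cdots\mathcal B_m\rangle=\sum_{\bn}N^{m-n}\sum_{\bu}W_N(\bu),\qquad W_N(\bu)=\Big\langle\prod_qz_q^EX_qz_q^{-E}\Big\rangle .
\end{equation}

We rewrite this finite sum as an integral. Let $\mathcal T_{\bn}$ be the product over $q$ of the simplices $\{0<t_{q,1}<\dots<t_{q,n_q}<k_q\}$. Let $\mathcal T$ be the disjoint union of all $\mathcal T_{\bn}$ with Lebesgue measure, where $\mathcal T_{\boldsymbol 0}$ is a point of mass one. For $\bt\in\mathcal T_{\bn}$ put $u_{q,a}=\lfloor(K_q+1)t_{q,a}/k_q\rfloor$ and
\[
w_N(\bt)=N^{m-n}\prod_q\Big(\frac{K_q+1}{k_q}\Big)^{n_q}W_N(\bu).
\]
Set $w_N(\bt)=0$ if two positions in one block coincide. Then \eqref{eq:expansion} equals $\int_{\mathcal T}w_N$, and we compute its limit by dominated convergence.

\subsection{Uniform summability}

Give $\Lambda[x]$ the scalar product in which the monomials $x^j\prod_dp_d^{m_d}$ are orthogonal, with squared norms $\prod_d(d/\theta)^{m_d}m_d!$. Then $p_{-d}$ is the adjoint of $p_d$. For $\alpha\ge0$ put $\|f\|_\alpha=\|e^{\alpha E}f\|$. All vectors below are polynomials, so no questions of domains arise.

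\begin{lemma}\label{lem:L}
With $C_\theta=|b|+2\theta^{-1/2}$, we have $\|Lf\|\le C_\theta\|Ef\|$. Consequently
\[
\|Lf\|_{\alpha-\varepsilon}\le C_\theta\,\varepsilon^{-1}\|f\|_\alpha\qquad(0<\varepsilon\le\alpha).
\]
\end{lemma}

\begin{proof}
The eigenspaces of $E$ are orthogonal and invariant under $L$, so we may assume $Ef=Mf$. On this space the diagonal part of $L$ has norm at most $|b|M$. The rest is $A+A^*$, where $(Af)_i=\sum_{j<i}p_{-(i-j)}f_j$ for $i\le M$. Euler's identity gives $\sum_{d\ge1}p_dp_{-d}f_j=\theta^{-1}(M-j)f_j$. Hence, by Cauchy--Schwarz,
\[
\|Af\|^2\le M\sum_j\sum_{d\ge1}\|p_{-d}f_j\|^2=M\sum_j\frac{M-j}\theta\|f_j\|^2\le\frac{M^2}\theta\|f\|^2 .
\]
This proves the first bound. The second follows from $Me^{-\varepsilon M}\le\varepsilon^{-1}$.
\end{proof}

\begin{proposition}\label{prop:bound}
On $\mathcal T_{\bn}$ we have
\begin{equation}\label{eq:majorant}
|w_N(\bt)|\le C^{n+1}n^{n/2}\prod_{q:\,n_q\ge1}t_{q,1}^{-3/4}(k_q-t_{q,n_q})^{-3/4},
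\end{equation}
with $0^0=1$. The right side is integrable on $\mathcal T$, and its part of order $n$ has integral at most $C^{n+1}/\sqrt{n!}$.
\end{proposition}

\begin{proof}
For $f\in\Lambda[x]$, $g\in\Lambda$ and $\alpha\ge0$, Lemma~\ref{lem:walk} gives
\begin{align*}
\|P^lg\|_\alpha&\le C(l+1)^{-3/4}e^{C\alpha^2(l+1)}\|g\|_\alpha,&
\|Q_lf\|_\alpha&\le Ce^{C\alpha^2(l+1)}\|f\|_\alpha,\\
\|\pi Q_lf\|_\alpha&\le C(l+1)^{-3/4}\|f\|_\alpha,&
\|\pi P^lg\|_\alpha&\le C(l+1)^{-3/2}\|g\|_\alpha .
\end{align*}
Indeed, $\|P^lg\|_\alpha^2=\|g\|_\alpha^2\sum_je^{2\alpha j}P^l(j,0)^2$, and \eqref{eq:end} bounds this sum. For the second estimate, split $Q_l$ into diagonals. The diagonal $i-j=d$ has norm at most $e^{\alpha d}$ times its largest entry, and we sum \eqref{eq:bulk} over $d$. The third is Cauchy--Schwarz for $\sum_jQ_l(0,j)f_j$, together with \eqref{eq:end}. The fourth is the bound on $P^l(0,0)$.

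Apply the factors of $W_N(\bu)$ to the vector $1$, from right to left. This vector has norm one for every $\alpha$. If $n\ge1$, put $\varepsilon=(nN^{2/3})^{-1/2}$, start with $\alpha=n\varepsilon$, and lower $\alpha$ by $\varepsilon$ at each factor $L$. If $n=0$, take $\alpha=0$. We account for the factors as follows.
\begin{itemize}
\item By Lemma~\ref{lem:L}, the $n$ factors $L$ cost $C_\theta^n(nN^{2/3})^{n/2}$ in total.
\item Between blocks stands $(z_{q+1}/z_q)^E$, which is a contraction in each norm.
\item For the $n+m$ walk matrices, the numbers $l+1$ add up to $\sum_qK_q+n+m$. This is at most $CN^{2/3}$, because $n_q\le K_q+1$. Since $\alpha^2\le nN^{-2/3}$, the exponential factors multiply to at most $e^{Cn}$.
\end{itemize}
The constant term of the final vector is bounded by its norm. Therefore
\[
|W_N(\bu)|\le C^{n+1}n^{n/2}N^{n/3}\prod_{q:\,n_q=0}(K_q+1)^{-3/2}\prod_{q:\,n_q\ge1}(u_{q,1}+1)^{-3/4}(K_q-u_{q,n_q}+1)^{-3/4}.
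\]
We have $u_{q,1}+1\ge cN^{2/3}t_{q,1}$ and $K_q-u_{q,n_q}+1\ge cN^{2/3}(k_q-t_{q,n_q})$. So each block supplies a factor $N^{-1}$. The total power of $N$ in $w_N$ is $(m-n)+2n/3+n/3-m=0$, and \eqref{eq:majorant} follows.

For $n_q\ge1$, the integral of the $q$th factor in \eqref{eq:majorant} is the Dirichlet integral
\[
k_q^{n_q-3/2}\,\frac{\Gamma(1/4)^2}{\Gamma(n_q-1/2)}\le\frac{C^{n_q}}{n_q!}.
\]
Summing over $n_1+\dots+n_m=n$ gives at most $C^{n+1}n^{n/2}m^n/n!$. Since $n^n\le e^nn!$, this has the stated form.
\end{proof}

\subsection{The Brownian limit}

Fix $\bt\in\mathcal T_{\bn}$. Number its $n$ times from left to right, and let $\ell(a)$ be the block of the $a$th one. Consider a partial matching of $\{1,\dots,n\}$. A matched pair $a<a'$ will be a jump pair of size $h$ with lower heights $H_a,H_{a'}$. An unmatched index $a$ will be a \emph{mark}, a time at which the path passes through height $H_a$ without jumping. The $n$ times cut the blocks into $n+m$ pieces. Let $\Pi$ be the product of the kernels $\mathbf G$ of these pieces.

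\begin{lemma}\label{lem:pointwise}
As $N\to\infty$, $w_N(\bt)$ converges to
\begin{equation}\label{eq:w}
w(\bt)=v^{-3m/2}\sum_{\text{partial matchings}}\int\Pi\prod_{\text{marks }a}b\gamma H_a\prod_{\text{pairs }a<a'}(1+b)\gamma^2h\,e^{(\eta_{\ell(a')}-\eta_{\ell(a)})h}\,\dd\boldsymbol H\,\dd\boldsymbol h ,
\end{equation}
where all integration variables range over $(0,\infty)$.
\end{lemma}

\begin{proof}
For large $N$ the positions $\bu$ in each block are distinct. Write out the matrix products in $W_N$, taking the entry $(i_a,j_a)$ from the $a$th factor $L$. By \eqref{eq:tilt},
\[
W_N(\bu)=\sum_{\boldsymbol i,\boldsymbol j}\Pi_N(\boldsymbol i,\boldsymbol j)\,\Big\langle\prod_{a=1}^nz_{\ell(a)}^{\,j_a-i_a}L_{i_aj_a}\Big\rangle .
\]
Here $\Pi_N$ is the product of the $n+m$ entries of walk matrices. These entries join $j_a$ to $i_{a+1}$ inside a block and have index $0$ at both ends of each block.

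The bracket is computed by Wick's rule. For $d\ge1$, a derivative $p_{-d}$ must remove a factor $p_d$ on its right, and every $p_d$ must be removed. The bracket is therefore a sum over partial matchings, with the following weights.
\begin{itemize}
\item A pair $a<a'$ requires $i_a-j_a=j_{a'}-i_{a'}=d\ge1$ and has weight $(1+b)\,d\,(z_{\ell(a')}/z_{\ell(a)})^d$.
\item An unmatched index $a$ requires $i_a=j_a$ and has weight $b\,i_a$.
\end{itemize}

Fix a matching with $r$ pairs, and put $\Delta=\sqrt v\,N^{1/3}$. The free variables are the $n$ numbers $\min(i_a,j_a)$ and the $r$ sizes $d$. Dividing them by $\Delta$ gives a Riemann sum in $(\boldsymbol H,\boldsymbol h)$. There are $n$ matrices of type $Q$ and $2m$ block ends, so Lemma~\ref{lem:walk} gives $\Delta^{n+3m}\Pi_N\to\kappa^n\Pi$ pointwise. Also $(z_{\ell(a')}/z_{\ell(a)})^d\to e^{(\eta_{\ell(a')}-\eta_{\ell(a)})h}$, and this factor is at most one.

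To dominate the sum, let $V$ be the sum of the absolute displacements of the $n+m$ walk entries. Read the path from left to right, and add to its height the sizes of the pairs that have opened but not yet closed. This quantity starts at $0$ and is unchanged at every jump. It is thus at most $V$, and so is every free variable. By \eqref{eq:bulk}, \eqref{eq:end} and Cauchy--Schwarz,
\[
\Delta^{n+3m}\Pi_N\le C_{\bt}\exp(-c_{\bt}V^2/\Delta^2).
\]
The rescaled summand is therefore bounded by a polynomial times a Gaussian in $(\boldsymbol H,\boldsymbol h)$, and the Riemann sum converges.

It remains to collect the scalar factors. The mesh gives $\Delta^{n+r}$, and the weights $d$ and $i_a$ give $\Delta^{r+(n-2r)}$. With the prefactor of $w_N$, the total is asymptotic to
\[
N^{m-n/3}\cdot\kappa^n\Delta^{-n-3m}\cdot\Delta^{2n}=v^{-3m/2}\gamma^n .
\]
Assigning one $\gamma$ to each mark and two to each pair gives \eqref{eq:w}.
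\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:pointwise}, $\langle\mathcal B_1\cdots\mathcal B_m\rangle\to\int_{\mathcal T}w$. Both results keep their proofs when the diagonal entries $bj$ of $L$ are replaced by $|b|j$. This change replaces each integrand in \eqref{eq:w} by its absolute value. The sums and integrals in $\int_{\mathcal T}w$ therefore converge absolutely and may be rearranged.

Fix the jump pairs and integrate out the marks. Consider a segment of duration $t$ from $H$ to $H'$ that carries $\rho$ marks. The product of its $\rho+1$ kernels equals $\mathbf G(t;H,H')$ times the joint density of the bridge $B$ at the marked times. Integrating over the heights and the ordered times of the marks gives
\[
\mathbf G(t;H,H')\,\frac1{\rho!}\,\E\Big(b\gamma\int_0^tB(u)\,\dd u\Big)^\rho .
\]
The sum over $\rho$ is the weight \eqref{eq:segment}. Finally, $r$ jump pairs can be labeled in $r!$ ways. Thus $\int_{\mathcal T}w=v^{-3m/2}\mathbf M_\gamma[\bk;\beeta]$, and this number is finite.
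\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
Take any sequence of ordered vectors $\btau^{(N)}\to\btau$. In Proposition~\ref{prop:moments} we then have $z_q=(2+\tau_q^{(N)}N^{-1/3})^{1/2}$. Theorem~\ref{thm:limit} applies with
\[
v=\frac2{2+\sqrt2},\qquad \kappa=\frac{1+\sqrt2}{\mu_+},\qquad \eta_q=\frac{\sqrt v}4\,\tau_q .
\]
Since $\sigma=(1+\sqrt2)\sqrt v$, we have
\[
\kappa\sqrt v=\frac\sigma{\mu_+},\qquad \frac{\sqrt v}4=\tilde c,\qquad v^{-3/2}=\frac{1+\mu_+}{2P_{-1}\sigma}.
\]
So the limit is $(1+\mu_+)^m\mathbf L_b[\bk;\btau]$, and this nonnegative series is finite. Convergence along every sequence $\btau^{(N)}\to\btau$ implies locally uniform convergence.
\end{proof}

\section{Identification of the limit}\label{sec:airy}

\subsection{Moments of Dyson Brownian motion}

Let $Y_1\ge\dots\ge Y_N$ solve
\[
\dd Y_i(T)=\dd W_i(T)+\theta\sum_{j\ne i}\frac{\dd T}{Y_i(T)-Y_j(T)},\qquad Y(0)=0,
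\]
where the $W_i$ are independent standard Brownian motions. A unique strong solution exists for every $\theta>0$~\cite{CL}. The law of $Y(T)$ is the Gaussian $\beta$-ensemble, with density proportional to $\prod_{i<j}|y_i-y_j|^\beta e^{-|y|^2/2T}$; see~\cite{RV}. Put
\[
T(t)=\frac{N+tN^{2/3}}\theta,\qquad \widehat Y_i(t)=\frac{Y_i(T(t))}{\sqrt{\theta N\,T(t)}} .
\]
We use the following fact. For every $\beta>0$, jointly in finitely many pairs $(i,t)$,
\begin{equation}\label{eq:edge}
N^{2/3}\big(\widehat Y_i(t)-2\big)\Longrightarrow\mathcal A_i(t).
\end{equation}
At $t=0$ this is \cite[Theorem~1.1]{RRV}, which is all that the equal-time formula needs. For several times it is \cite[Theorem~1.6]{GXZ}.

Define $\xi_i(t)=(2+\widehat Y_i(t))/4$ and $Z_N(K;t)=\sum_i\xi_i(t)^K$. The shift sends the right edge to $1$ and the left edge to $0$, so that only the right edge contributes to high powers.

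\begin{proposition}\label{prop:dbm}
If $t_1\le\dots\le t_m$ and $K_qN^{-2/3}\to4s_q>0$, then
\[
\E\prod_{q=1}^mZ_N(K_q;t_q)\longrightarrow\mathbf M_{1/2}[2\bs;-\bt/2]<\infty .
\]
\end{proposition}

\begin{proof}
Put $\mathcal G=\frac{\theta^2}2\sum_iD_i^2$. On symmetric polynomials it acts as $\frac12\sum_i\partial_i^2+\theta\sum_{i\ne j}(x_i-x_j)^{-1}\partial_i$, the generator of $Y$. It lowers degrees, so $e^{T\mathcal G}$ is a finite sum on each polynomial. All moments of $Y$ are finite, because $|Y|^2$ is a squared Bessel process. It\^o's formula therefore shows that the semigroup of $Y$ acts on symmetric polynomials by $e^{T\mathcal G}$.

The operators $D_i$ commute~\cite{Dunkl}. The relations $[D_k,x_i]=-\mathsf s_{ik}$ for $k\ne i$, $[D_i,x_i]=\theta^{-1}+\sum_{k\ne i}\mathsf s_{ik}$ and $\mathsf s_{ik}D_i=D_k\mathsf s_{ik}$ give $[\mathcal G,x_i]=\theta D_i$. Hence $e^{T\mathcal G}x_ie^{-T\mathcal G}=x_i+\theta TD_i$. For polynomials $g_q$ in one variable and $T_q=T(t_q)$, the Markov property now yields
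\begin{align*}
\E\prod_q\sum_ig_q(Y_i(T_q))
&=\prod_q\Big[e^{T_q\mathcal G}\sum_ig_q(x_i)\,e^{-T_q\mathcal G}\Big]1\,\Big|_{x=0}\\
&=\prod_q\big[\Sigma\,g_q(x_1+\theta T_qD_1)\big]1\,\Big|_{x=0}.
\end{align*}
The second equality holds because each factor acts on a symmetric polynomial.

Take $z_q=(\theta NT_q)^{-1/2}$ and $g_q(y)=((2+z_qy)/4)^{K_q}$. By Lemma~\ref{lem:dunkl} and \eqref{eq:tilt}, the operator $\frac14(2+z_q(x_1+\theta T_qD_1))$ is represented by
\[
\tfrac14\big(2+z_qS+z_q^{-1}U(1+L/N)\big)=z_q^E\Big(\frac{2+S+U}4+\frac{UL}{4N}\Big)z_q^{-E}.
\]
So the expectation equals $\langle\mathcal B_1\cdots\mathcal B_m\rangle$ with $v=1/2$ and $R=U/4$. The $z_q$ are nonincreasing, and Theorem~\ref{thm:limit} gives the limit $2^{3m/2}\mathbf M_{2^{-5/2}}[4\bs;-2^{-3/2}\bt]$.

In \eqref{eq:M}, multiply times by $\omega^2$ and heights by $\omega$. Each block then contributes $\omega^{-3}$, each jump pair contributes $\omega^6$, and areas are multiplied by $\omega^3$. Thus
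\begin{equation}\label{eq:scaling}
\omega^{3m}\,\mathbf M_\gamma[\omega^2\bk;\beeta]=\mathbf M_{\omega^3\gamma}[\bk;\omega\beeta],\qquad\omega>0 .
\end{equation}
Taking $\omega=\sqrt2$ completes the proof.
\end{proof}

\subsection{Matching with the Airy$_\beta$ line ensemble}

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
Fix $s>0$ and $t\in\R$, and omit $t$ from the notation. Put $K=4\lfloor sN^{2/3}\rfloor$, so that $K$ and $K/2$ are even. By \eqref{eq:edge},
\[
\sum_{i\le M}\xi_i^K\Longrightarrow\sum_{i\le M}e^{s\mathcal A_i}\qquad\text{for each fixed }M .
\]
Proposition~\ref{prop:dbm} and Fatou's lemma give $\E\mathcal Z_\beta(s)<\infty$. In particular, $e^{s\mathcal A_M}\to0$ almost surely as $M\to\infty$. Since the $\xi_i$ are ordered,
\[
0\le\sum_{i>M}\xi_i^K\le\big(\xi_M^{K/2}+\xi_N^{K/2}\big)\,Z_N(K/2).
\]
Here $Z_N(K/2)$ is tight by Proposition~\ref{prop:dbm}, and $\xi_M^{K/2}\Rightarrow e^{s\mathcal A_M/2}$. Also $\xi_N\to0$ in probability, because $-\widehat Y_N$ has the law of $\widehat Y_1$. The tail sum therefore tends to zero in probability as $N\to\infty$ and then $M\to\infty$.

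It follows that $Z_N(K;t)\Rightarrow\mathcal Z_\beta(s;t)$, jointly for finitely many $(s,t)$. Proposition~\ref{prop:dbm} with every factor repeated twice shows that products of these variables are bounded in $L^2$. Their expectations therefore converge, and
\[
\E\prod_q\mathcal Z_\beta(s_q;t_q)=\mathbf M_{1/2}[2\bs;-\bt/2]\qquad(t_1\le\dots\le t_m).
\]
Reversing time in \eqref{eq:M} maps jump pairs to jump pairs and preserves the segment weights. Hence $\mathbf M_\gamma$ is invariant under $(k_q,\eta_q)\mapsto(k_{m+1-q},-\eta_{m+1-q})$, and
\begin{equation}\label{eq:final}
\E\prod_q\mathcal Z_\beta(s_q;t_q)=\mathbf M_{1/2}[2\bs;\bt/2]\qquad(t_1\ge\dots\ge t_m).
\end{equation}

To match the constants, define $\omega>0$ by $2\omega^2=\mu_+\mathfrak c_2$. Then $\omega^3=\mu_+/(2\sigma)$, since both sides have square $1+2^{-1/2}$. As $C_2=P_{-1}\mu_+$, the scaling relation \eqref{eq:scaling} gives
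\[
C_2^m\,\mathbf L_b[\bk;\btau]=\omega^{3m}\,\mathbf M_{1/(2\omega^3)}\Big[\bk;\frac{\btau}{4\omega^3}\Big]=\mathbf M_{1/2}\Big[\frac{\bk}{\omega^2};\frac{\btau}{4\omega^2}\Big].
\]
This is the right side of \eqref{eq:final} at $\bs=\bk/(\mu_+\mathfrak c_2)$ and $\bt=\btau/(\mu_+\mathfrak c_2)$.
\end{proof}

\end{document}
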